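# Discontinuous Percolation with an Exact Jump on the Hanoi Network HN4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bond percolation is analyzed on the 4-regular Hanoi network HN4, for which no closed renormalization-group recursions are known. Using a pair of renormalization inequalities, we prove that HN4 has a threshold $p_c<1$ and that a unique, extensive cluster is already present at $p_c$. The probability that the origin belongs to this cluster jumps from zero to exactly $(1-p_c)/(\sqrt{2p_c}-p_c)$. The same law holds along the whole critical curve when backbone and long-range bonds have different probabilities. In the ordered phase, finite clusters follow a power law whose exponent is an explicit function of the percolation probability and vanishes at the transition.

## I. Introduction

A hierarchy of long bonds can make a one-dimensional chain percolate, and the resulting transition may differ sharply from that on a lattice. The Hanoi networks [1] are simple deterministic examples. Boettcher, Cook and Ziff [2] treated three of them with the exact renormalization group (RG). The 3-regular network HN3 has $p_c=1$, while HN5 and HN-NP have "patchy" phases with a spanning probability strictly between zero and one. Later work found that the extensive cluster on the last two networks appears discontinuously [3,4], and that HN-NP has diverging clusters at every $p>0$ [5].

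These nontrivial phase diagrams all belong to networks with unbounded degrees, whose RG closes on finitely many variables. The regular network HN4 was defined in Ref. [2] and left aside. It is the graph of intermediate growth introduced by Benjamini and Hoffman [6]. Simulations indicate that the Ising model orders on it [1], but we know of no previous determination of its percolation behavior.

Here we show that HN4 has a discontinuous transition, and we obtain the jump and the exponents of the ordered phase. The mechanism is the Thouless effect [7], familiar from chains with bond probabilities $\beta/r^2$. Those chains can percolate [8], and a nonzero density $\theta$ of the infinite cluster obeys $\beta\theta^2\ge1$ [9]. Imbrie and Newman [10] found an ordered phase with slowly decaying correlations and conjectured equality at the threshold. Analogues of that equality have recently been obtained for long-range percolation on the hierarchical lattice [11] and for inverse-square Ising chains [12]. None of these results covers HN4, where each site has four bonds and no translation symmetry remains. Bounded-degree graphs with discontinuous transitions have been built as counterexamples [13], whereas HN4 is a standard network that was not designed for the purpose.

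Our two RG inequalities adapt the block arguments of Duminil-Copin, Garban and Tassion [14]. The main new step shows that large clusters are locally unique whenever an infinite cluster exists, even at the threshold. This is what makes the two inequalities match.

Section II describes the network. Section III motivates and states the results, Sec. IV proves them, and Sec. V concludes. The Appendix supplies the proof of local uniqueness and the upper bound on finite clusters.

## II. Geometry of HN4

The sites are the integers, and backbone bonds join $x$ to $x+1$. For $i\ge0$, the odd multiples of $2^i$ form *line* $i$. Consecutive sites of this line are joined by long bonds of length $2^{i+1}$. The origin lies on no line; its customary self-loop plays no role.

Backbone bonds are open with probability $q$ and long bonds with probability $p$, independently. We assume $0<p,q<1$. Distances are measured along the backbone, and paths are open and self-avoiding. A *run* is a maximal path within one line. We write

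$$a=a(p,q)=P(0\leftrightarrow\infty).$$

Constants $c,C>0$ depend at most on $p$ and $q$, unless a subscript indicates otherwise. We use the Harris inequality, by which increasing events are positively correlated, as are decreasing events [15].

**Hubs.** Let $G_n$, $n\ge3$, consist of the backbone and lines $0,\dots,n-1$. It is invariant under reflection and under shifts by $2^n$. We call the multiples of $2^n$ the *$n$-hubs*. Every bond outside $G_n$ joins two $n$-hubs, and a hub has at most two such bonds. Each backbone bond lies under exactly one bond of each line. Thus $G_n$ is finitely ramified, and its clusters are almost surely finite.

An $n$-hub is *attached* (or $n$-attached) if its $G_n$-cluster reaches distance $2^{n-2}$ from it. This depends only on bonds lying strictly within distance $2^{n-1}$. Different $n$-hubs are therefore attached independently, with a common probability $a_n$. We have $a_n\downarrow a$ and

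$$a_n-a=P\big(2^{n-2}\le \mathrm{rad}<\infty\big),\tag{1}$$

where $\mathrm{rad}$ is the largest distance from the origin to a site of its cluster.

**Crossings.** A path or cluster *crosses* $I=[x,y]$ if it has a site $\le x$ and a site $\ge y$. Let $G_n[I]$ consist of the bonds of $G_n$ whose span meets the interior of $I$. Any $G_n$-crossing of $I$ contains one in $G_n[I]$. Intervals at distance at least $2^n$ have disjoint sets of bonds.

Let $X_n(I)$ count the clusters of $G_n[I]$ that cross $I$. For $I=[0,M2^n]$, put

$$u_n(M)=P(X_n(I)=0),\qquad \tau_n(M)=P(X_n(I)\ge2).$$

We call $u_n=u_n(1)$ the *cut probability*. Enlarging $I$ cannot increase $X_n(I)$, so independence gives

$$\tau_n\big(t(M+1)\big)\le\tau_n(M)^t .\tag{2}$$

**Segments.** Relative to $G_n$, a path splits into maximal *segments*, each lying in $G_n$ or in a single line $i\ge n$. The two kinds alternate, since different lines share no site. Consecutive segments meet at $n$-hubs, called *junctions*. From each junction, a $G_n$-segment leads to another $n$-hub or to an end of the path. Hence a junction at distance at least $2^{n-2}$ from both ends is attached.

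## III. RG for a Single Cut

The simplest lattice of Ref. [2] has the recursion $q_{n+1}=p+(1-p)q_n^2$ for its end-to-end connection. Near $q_n=1$, one step multiplies the probability of a cut by $2(1-p)$. The cut has two possible positions, and the new long bond must fail to repair it.

On HN4, an open long bond repairs a cut only if its run reaches an attached hub on each side. For one side this has probability $b=a+(1-a)pb$. The natural multiplier is therefore

$$\lambda(a)=2\left[1-p\,b(a)^2\right],\qquad b(a)=\frac{a}{1-p+pa}.\tag{3}$$

Unlike the multiplier $2(1-p)$, it contains the percolation probability itself. The stability condition $\lambda(a)\le1$ is equivalent to

$$a\ \ge\ a^*(p)=\frac{1-p}{\sqrt{2p}-p}.\tag{4}$$

This reasoning is only a guide, since it assumes that attached hubs on the same side of the cut are connected. The rest of the paper proves that its predictions are exact.

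**Theorem.** *Let $\mathcal O=\{(p,q):a>0\}$ be the ordered region of the open unit square.*

**(A)** *$\mathcal O$ is relatively closed, with $a>a^*(p)$ in its interior and*

$$a=a^*(p)\quad\text{on its boundary.}\tag{5}$$

*There is no order for $p\le\frac12$. For $p>\frac12$, order holds exactly when $q\ge q_c(p)$, where $0<q_c(p)<1$. For $q=p$, it holds exactly when $p\ge p_c$, where $0.587<p_c<1$.*

**(B)** *Everywhere on $\mathcal O$, boundary included, the infinite cluster is unique and $\inf_xP(x\leftrightarrow\infty)>0$.*

**(C)** *Everywhere on $\mathcal O$, with $\gamma=-\log_2\lambda(a)$,*

$$u_n=2^{-\gamma n+o(n)},\qquad P(r\le\mathrm{rad}<\infty)=r^{-2\gamma+o(1)}.\tag{6}$$

**(D)** *Let $R_k$ be the probability that $0$ and $2^k$ are connected using only sites of $[0,2^k]$. Outside $\mathcal O$, $R_k\to0$. In the interior of $\mathcal O$, $R_k$ stays bounded away from $0$ and $1$.*

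## IV. RG for Percolation on HN4

### A. Lower bound on the cut probability

We first show that, for $K\ge5$,

$$u_{n+K}\ \ge\ c\,\lambda(a_n)^K u_n-4^Ku_n^2,\tag{7}$$

with $c$ independent of $n$ and $K$.

Take a cell $[x,x+2^n]$ between consecutive $n$-hubs in the middle half of $[0,2^{n+K}]$. For each of the lines $n,\dots,n+K-1$, consider the run containing the bond over the cell. It is empty if that bond is closed. The line *bridges* the cell if this run has an attached hub on each side, which has probability $p\,b(a_n)^2$.

Call the run *short* if it stays within distance $2^{n+K-3}$ of the cell. For line $n+K-i$, this has probability at least $\max\{1-p,\,1-2p^{2^{i-4}}\}$. The product over $i\ge1$ is positive, so all the runs are short with probability at least $c$.

Now require that $G_n$ does not cross the cell, that no line bridges it, and that all the runs are short. These events are decreasing. By Harris, they hold together with probability at least $c\,u_n[\lambda(a_n)/2]^K$.

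When they hold, $G_{n+K}$ does not cross $[0,2^{n+K}]$. Indeed, some segment of a crossing path would pass over the cell. It cannot lie in $G_n$, so it is part of a short run. Its ends are then attached junctions, and the line bridges the cell, a contradiction.

Apply this to every second cell of the middle half. The crossing events of these $2^{K-2}$ cells are independent, and inclusion–exclusion to second order gives Eq. (7).

Next, let the origin be $n$-attached, and let $G_n$ cross neither $[2^n,(M+1)2^n]$ nor its mirror image. Close the at most $4M$ bonds outside $G_n$ at the hubs in $[-M2^n,M2^n]$. These independent events make the cluster of the origin finite, with $\mathrm{rad}<(M+1)2^n$. Hence, if $2^{t-2}\ge M+1$,

$$a_n-a_{n+t}\ \ge\ a\,(1-p)^{4M}u_n(M)^2 .\tag{8}$$

Summing over $n$, we find on $\mathcal O$ that

$$\sum_n u_n(M)^2<\infty\quad\text{for every }M.\tag{9}$$

In particular $u_n\to0$, while $u_n>0$. Equation (7) then gives $\liminf u_{n+K}/u_n\ge c\lambda(a)^K$. As $K$ is arbitrary,

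$$\liminf_n u_n^{1/n}\ge\lambda(a)\quad\text{on }\mathcal O.\tag{10}$$

Thus $\lambda(a)\le1$ on $\mathcal O$, which means $\mathcal O=\{a\ge a^*(p)\}$. This set is relatively closed, because $a$ is an infimum of polynomials and so is upper semicontinuous.

### B. Block variables

The opposite inequality rests on three facts proved in the Appendix. Let $\delta_n(d)$ be the probability that some pair of attached $n$-hubs $x<y$ in $[0,d2^n]$ is not connected in $G_n[x-2^n,y+2^n]$. Everywhere on $\mathcal O$, the infinite cluster is unique, and

$$\lim_{N\to\infty}\frac1N\sum_{n\le N}\delta_n(d)=0\quad\text{for every }d,\tag{11}$$

$$\limsup_n\tau_n(M)\le8p^{M/2}\quad\text{for all large }M.\tag{12}$$

The following construction makes sense for any $p,q$. Fix a power of two $M\ge2$ and an integer $K\ge5$. Put $n_j=n_0+jK$ and $L_j=M2^{n_j}$.

Each grid point $x\in L_j\mathbb Z$ receives a *representative* site $\rho_j(x)\in[x,x+L_j)$. It is determined by $G_{n_j}[x-L_j,x+L_j]$, through the same rule for all $x$. The *$j$-link at $x$* is *good* if $\rho_j(x)$ and $\rho_j(x+L_j)$ are connected in $G_{n_j}[x-4L_j,x+5L_j]$, and *bad* otherwise. Given $\rho_0$, define

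$$\rho_{j+1}(x)=\begin{cases}\rho_j(x)&\text{if all $j$-links at positions within $10L_j$ of $x$ are good,}\\ \rho_j(x+20L_j)&\text{otherwise.}\end{cases}\tag{13}$$

Since $L_{j+1}\ge32L_j$, this preserves the stated properties. Our RG variables are

$$w_j=P(\text{a given $j$-link is bad}),\qquad \alpha_j=P(\rho_j(x)=x).$$

By Eq. (13),

$$\alpha_{j+1}\ge\alpha_j-21w_j .\tag{14}$$

For the initial condition on $\mathcal O$, write $L_0=M'2^m$ with a power of two $M'\ge M$. Let $\rho_0(x)$ be the first $m$-attached $m$-hub in $[x,x+L_0)$, or $x$ if there is none. Then

$$\alpha_0\ge a,\qquad w_0\le\delta_m(2M')+2(1-a)^{M'} .\tag{15}$$

Choose $M'$ large, and then choose $m$ by Eq. (11). For fixed $M$ and $K$, this makes $w_0$ as small, and $n_0$ as large, as we wish.

Links at distance at least $10L_j$ are independent. Call two bad links that far apart a *double defect*. In a range of length $O(L_{j+1})$, a double defect has probability at most $C4^Kw_j^2$, with $C$ absolute.

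Suppose a range contains a bad link but no double defect, and let $z$ be the leftmost bad position. The representatives of the grid points $\le z$ are joined by good links into a *left chain*. Those of the grid points $\ge z+10L_j$ form a *right chain*. When applied within the range, Eq. (13) always selects a member of one of these chains. In its first case $|x-z|>10L_j$, and in its second case $x+20L_j\ge z+10L_j$.

Write $L=L_j$ and $L'=L_{j+1}$, and take the range $[-3L',4L']$. Its links use only bonds in $G_{n_{j+1}}[-4L',5L']$. If the $(j+1)$-link at $0$ is bad, then either the range has a double defect or the following holds.

> **(∗)** The leftmost bad link is at one of the at most $2^{K+1}$ positions $z\in[0,L'+10L]$, and the two chains are not connected in $G_{n_{j+1}}[-4L',5L']$.

### C. From good links to an extensive cluster

For any $p,q$ and any initial rule, we claim that

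$$\sum_jw_j^2<\infty\quad\Longrightarrow\quad\inf_xP(x\leftrightarrow\infty)>0.\tag{16}$$

Call ten consecutive good $j$-links, with their representatives, a *$j$-stretch*. Its location is that of its grid points. Let $D_j(x)$ be the event of a double defect among the $j$-links within $50L'$ of $x$.

Suppose $D_j(x)$ fails. A $j$-stretch within $2L'$ of $x$ is too long to fit between the two chains, so it meets one of them. (If no link is bad, there is just one chain.) That chain extends to distance at least $49L'$ from $x$, and so it contains the representatives of ten consecutive good $(j+1)$-links. This proves:

> **(∗∗)** If $D_j(x)$ fails, every $j$-stretch within $2L'$ of $x$ is connected in $G_{n_j}[x-60L',x+60L']$ to a $(j+1)$-stretch within $50L'$ of $x$.

This step can be iterated, since $50L_{j+1}\le2L_{j+2}$. Choose $j_0$, independently of $x$, so that $10w_{j_0}+\sum_{j\ge j_0}P(D_j(x))\le\frac12$. With probability at least $\frac12$, the first ten $j_0$-links to the right of $x$ are good and are joined to stretches of every higher order. Some site of $[x,x+2L_{j_0}]$ then lies in an infinite cluster. Requiring the backbone to be open in this interval, we obtain $P(x\leftrightarrow\infty)\ge\frac12q^{2L_{j_0}}$ by Harris.

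### D. Upper bound and the phase diagram

To bound the probability of (∗), fix $z$. Consider the lines $i$ with $2^i\ge32L$ and $i<n_{j+1}$. At most one of their sites lies within $10L$ of $z$. Discarding its line leaves at least $K-\log_2M-6$ lines.

Say that such a line *succeeds* if its run over $z$ contains, among the first $M$ sites on each side, a site $y$ with $\rho_j(y)=y$. These two sites lie within $L'$ of $z$. They belong to the two chains, so a success excludes (∗). A line succeeds with probability $p\,b_M(\alpha_j)^2$, where

$$b_M(\alpha)=\alpha\sum_{t=0}^{M-1}[p(1-\alpha)]^t .$$

This function increases with $\alpha$ and tends to $b(\alpha)$ as $M\to\infty$. The successes of different lines and the state of the link at $z$ depend on disjoint sets of bonds. Therefore

$$w_{j+1}\le2^{K+1}\left[1-p\,b_M(\alpha_j)^2\right]^{K-\log_2M-6}w_j+C4^Kw_j^2 .\tag{17}$$

Suppose $\lambda(\bar a)<\mu<1$ for some $\bar a\le1$. Choose $\alpha<\bar a$ and a large $M$ with $2[1-p\,b_M(\alpha)^2]<\mu$. For all large $K$, the linear coefficient in Eq. (17) is below $\mu^K/2$ whenever $\alpha_j\ge\alpha$. Assume that

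$$C4^Kw_0<\frac{\mu^K}2,\qquad \alpha_0-\frac{21w_0}{1-\mu^K}>\alpha .\tag{18}$$

Induction with Eqs. (14) and (17) then gives

$$\alpha_j\ge\alpha,\qquad w_j\le\mu^{Kj}w_0\quad\text{for all }j.\tag{19}$$

By Eq. (16), the network is ordered.

Take a point with $a>a^*(p)$. We can choose $\bar a=a$ and satisfy Eq. (18) by means of Eq. (15). All the conditions imposed are strict inequalities between continuous functions of $p$ and $q$, because $\alpha_0$ and $w_0$ involve finitely many bonds. They persist in a neighborhood, so the point is interior to $\mathcal O$. Together with Sec. IV A, this proves Eq. (5).

The origin has two bonds, so $a\le q(2-q)<1$. For $p\le\frac12$ we have $a^*\ge1$, which excludes order. For $p>\frac12$, the function $a^*$ is strictly decreasing. At an interior point, a slightly smaller $p'$ therefore gives

$$a(p,q)\ge a(p',q)\ge a^*(p')>a^*(p).$$

The bound $a\le q(2-q)$ also gives $q_c>0$. It gives $p_c>0.587$ as well, since at $p=0.587$ we have $p(2-p)<0.830<a^*(p)$.

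Finally, for $p>\frac12$ take $\bar a=1$, for which $\lambda=2(1-p)<1$. With $n_0=3$ and $\rho_0(x)=x$, we have $\alpha_0=1$ and $w_0\le8M(1-q)$. Equation (18) holds for $q$ close to $1$. Hence $q_c<1$, and $p_c<1$ by monotonicity. This completes part (A).

### E. The extensive cluster on the critical curve

On the critical curve $\lambda=1$, and Eq. (17) no longer contracts. We compare (∗) with a true cut.

Take $K=5$. Under (∗), the left chain crosses $I_-=[-2L',-L']$ and the right chain crosses $I_+=[2L',3L']$. Suppose $G_{n_{j+1}}$ crosses $[-2L',3L']$ and $X_{n_{j+1}}(I_\pm)\le1$. This crossing then joins the two chains, contrary to (∗). The variables $X_{n_{j+1}}(I_\pm)$ are independent of the link at $z$, so

$$w_{j+1}\le u_{n_{j+1}}(5M)+128\,\tau_{n_{j+1}}(M)\,w_j+Cw_j^2 .\tag{20}$$

By Eq. (12), choose $M$ so that $128\tau_n(M)\le\frac14$ for large $n$. Take $w_0$ small and $n_0$ large. Since $u_n(5M)\to0$, induction shows that $Cw_j\le\frac14$ and

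$$w_{j+1}\le u_{n_{j+1}}(5M)+\tfrac12w_j$$

for all $j$. Equation (9) now gives $\sum_jw_j^2<\infty$. With Eq. (16) and uniqueness, this proves part (B) on all of $\mathcal O$. In particular, the bulk density of the infinite cluster also jumps at the transition.

### F. Exponents and spanning probability

The lower bounds in Eq. (6) follow from Eqs. (1), (8) and (10). If $\lambda(a)=1$, the upper bounds are trivial.

Otherwise, Eq. (19) is available for every $\mu\in(\lambda(a),1)$. For $n_j\le n<n_{j+1}$, a fixed sequence of $2^K+1$ good $j$-links provides a $G_n$-crossing of $[0,2^n]$. Hence $u_n\le(2^K+1)w_j$, and $\limsup u_n^{1/n}\le\mu$. The last part of the Appendix shows that $a_{n_j}-a=O(\mu^{2Kj})$. Monotonicity in $r$ and the limit $\mu\downarrow\lambda(a)$ complete part (C).

As the critical curve is approached within $\mathcal O$, upper semicontinuity and Eqs. (4) and (5) give $\gamma\to0$. The ordered phase therefore begins with a region where $\gamma<\frac12$. There the origin's cluster, conditioned to be finite, has infinite mean radius. This is the counterpart of the intermediate phase of Ref. [10].

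For part (D), note that $R_k\le\min\{a_k,q\}$. It remains to bound $R_k$ from below in the interior of $\mathcal O$. For each $j\ge j_0$ with $20L_j\le2^k$, take the $j$-links in $[0,2^k]$ at distances between $6L_j$ and $10L_{j+1}$ from the nearer end. They use only sites of $[0,2^k]$. By Eq. (19), all are good with probability at least $\frac12$ once $j_0$ is large. At each end, the chains of consecutive orders then share a representative, and the two chains of the highest order meet. Opening the backbone within $8L_{j_0}$ of both ends gives $R_k\ge\frac12q^{16L_{j_0}}$ for large $k$.

## V. Conclusions

Unbounded degrees are not needed for a discontinuous transition on a Hanoi network. On HN4, a long bond helps only if it is itself tied to large clusters. Order can therefore sustain itself only when $a\ge a^*(p)$, and it disappears exactly where this bound is saturated. The same multiplier $\lambda(a)$ fixes the non-universal exponents of the ordered phase. In contrast to HN5 and HN-NP, a nonzero limiting spanning probability occurs only together with an extensive cluster.

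Several quantities remain undetermined. The threshold $p_c$ is the unique solution of $a(p,p)=a^*(p)$, but we have no closed form for it. The exact jump concerns the origin; for the bulk density we have shown only that the jump is positive. The spanning probability on the critical curve and the divergence of the correlation length below it are also open.

## Appendix

Throughout the Appendix, $a>0$. Parts 1–4 use only Secs. II and IV A.

### 1. Attached hubs have long clusters

Suppose the origin is attached and its $G_n$-cluster has at most $h$ hubs. Closing at most $2h$ bonds outside $G_n$ makes its full cluster finite. This event therefore has probability at most $(1-p)^{-2h}(a_n-a)$, which tends to zero.

In a finite cluster, at most $2t$ hubs have fewer than $t$ of its other hubs on their left or on their right. By shift invariance, the origin is such a hub in a cluster with more than $h$ hubs with probability at most $2t/h$. Letting $n\to\infty$ and then $h\to\infty$, we get for every fixed $t$

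$$P\big(0\text{ is attached, but its $G_n$-cluster does not cross }[-t2^n,t2^n]\big)\to0.\tag{A1}$$

### 2. Counting mergers

Each new line can merge existing clusters, as in a sprinkling argument [15]. We show that it rarely creates a new long cluster over the origin, so mergers must be rare too.

Let $M$ be a multiple of $8$, or $M=\infty$. Put $I_n=[-M2^n,M2^n]$ and $H_n=G_n[I_n]$. Assume:

> **(H)** For each odd $i$ with $|i|<M/2$, the probability that $i2^n$ is attached while its $H_n$-cluster fails to cross $[0,1]$ tends to zero.

We claim that, for $t\ge1$ with $2t+1<M/2$,

$$\limsup_N\frac1N\sum_{n\le N}P\big(2^n,\ (2t+1)2^n\text{ are attached but not connected in }H_n\big)\le2p^{M/4-t}.\tag{A2}$$

The right side is read as zero for $M=\infty$.

Call $1,2,4,\dots,2^{n-1}$ the *$n$-marks*. They are the right ends of the bonds of $G_n$ over $[0,1]$, so any $H_n$-cluster crossing $[0,1]$ contains one. An *$n$-terminal* is an $n$-hub or a site outside the interior of $I_n$. Every $(n+1)$-terminal is an $n$-terminal, and so are both ends of every bond in $H_{n+1}\setminus H_n$.

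Let $\kappa_n$ count the $H_n$-clusters containing both an $n$-mark and an $n$-terminal. Suppose a cluster counted by $\kappa_{n+1}$ contains an $n$-mark. Follow a path from that mark towards an $(n+1)$-terminal, and stop at the first $n$-terminal. This part of the path lies in $H_n$, so the cluster contains one counted by $\kappa_n$. Consequently

$$\kappa_{n+1}\le\kappa_n-\mathbf 1_{J_n}+\mathbf 1_{B_n}.\tag{A3}$$

Here $J_n$ is the event that two clusters counted by $\kappa_n$ merge in $H_{n+1}$. The event $B_n$ is that the $H_{n+1}$-cluster of $2^n$ contains an $(n+1)$-terminal but no $n$-mark.

Consider the run of line $n$ through $2^n$, possibly a single site. If it stays in $(-M2^{n-1},M2^{n-1})$ and has no attached hub, its cluster has no $(n+1)$-terminal. If it stays there and has a hub whose $H_n$-cluster crosses $[0,1]$, its cluster has an $n$-mark. Both cases exclude $B_n$. The length of the run has geometric tails, so (H) gives $\limsup P(B_n)\le2p^{M/4}$.

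Since $\kappa_n\ge0$ and $\kappa_3\le3$, Eq. (A3) yields

$$\sum_{n=3}^NP(J_n)\le3+\sum_{n=3}^NP(B_n).$$

On the event in Eq. (A2), both hubs lie in clusters counted by $\kappa_n$, apart from an event of probability $o(1)$, again by (H). Opening the $t$ bonds of line $n$ between them produces $J_n$, at the independent cost $p^t$. This proves Eq. (A2).

### 3. Uniqueness and the proof of Eq. (11)

For $M=\infty$, (H) follows from Eq. (A1). Let $E_n$ be the event that $2^{n+1}$ is $n$-attached. Take $t=1$ in Eq. (A2) and shift by $2^n$. Along a subsequence, we obtain

$$P\big(x\leftrightarrow\infty,\ E_n,\ x\not\leftrightarrow2^{n+1}\big)\to0\tag{A4}$$

for $x=0$.

The same holds for any fixed $x$, along the same subsequence. To see this, follow the backbone from $0$ towards $x$ until it first meets the cluster of $x$. Open this piece of backbone, and close all other bonds at its earlier sites. For large $n$, this maps the event for $x$ into the event for $0$. Only a fixed finite set of bonds is affected, so probabilities change by a bounded factor.

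Let $F$ be the event that two given sites lie in distinct infinite clusters. They cannot both be connected to $2^{n+1}$, so $P(F\cap E_n)\to0$ along the subsequence. But $E_n$ depends on bonds receding to infinity, so $P(F\cap E_n)\to aP(F)$. Thus $P(F)=0$, and the infinite cluster is unique.

We can now localize Eq. (A1). For fixed $t\ge1$ and $W=[-t2^n,t2^n]$,

$$P\big(0\text{ is attached, but its $G_n[W]$-cluster does not cross }W\big)\to0.\tag{A5}$$

Fix $\Lambda=[-r,r]$. Let $F_\pm$ be the events that $\Lambda$ is connected in $G_n[W]$ to a site at or beyond the right or left end of $W$.

Suppose $\Lambda$ is connected to distance $2^{n-2}$ from the origin, but neither event occurs. Closing the at most $4t$ bonds outside $G_n$ at the hubs in $W$ leaves $\Lambda$ connected to that distance and not to infinity. This has vanishing probability. By Harris and reflection symmetry,

$$P(F_\pm^c)^2\le P(F_+^c\cap F_-^c)\le P(\Lambda\not\leftrightarrow\infty)+o(1).$$

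If both $F_\pm$ occur together with the event in Eq. (A5), then $\Lambda$ meets two distinct $G_n[W]$-clusters that reach distance $2^{n-2}$ from the origin. By uniqueness, the probability of this tends to zero. Letting $r\to\infty$ and using the zero–one law proves Eq. (A5).

With $t=M/2$, Eq. (A5) gives (H) for finite $M$. Take $M$ a power of two and $2^m=4M2^n$. The interval $[0,d2^m]$ contains $2Md+1$ multiples of $2^{n+1}$, and every attached $m$-hub is one of them and is $n$-attached.

Except with probability $(2Md+1)(1-a)^{M/8}$, successive $n$-attached sites among these multiples are at most $M/8$ steps apart. Apply a translate of Eq. (A2) to each pair that close. The connections it provides use intervals within $2^m$ of the pair, so

$$\limsup_N\frac1N\sum_{m\le N}\delta_m(d)\le(2Md+1)\Big[(1-a)^{M/8}+\tfrac M4\,p^{M/8}\Big].$$

Letting $M\to\infty$ proves Eq. (11).

### 4. Proof of Eq. (12)

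We must still control crossing clusters that contain no hub. Let $S_n$ be the event that every cluster of $G_n[-2^n,2^n]$ crossing $[-2^n,2^n]$ contains the origin. Put $s_n=P(S_n)\ge u_n(2)>0$. Closing the bond from $-2^n$ to $2^n$ shows that

$$s_{n+1}\ge(1-p)s_n.\tag{A6}$$

We claim that, for $K\ge5$,

$$s_{n+K}\ge c\,2^Ks_n-4^Ks_n^2\quad\text{whenever }\delta_n(2^K)\le a^2/2.\tag{A7}$$

Take one of the $2^{K-4}$ sites $x\equiv2^n \pmod{2^{n+2}}$ in $[-2^{n+K-1},-2^{n+K-2}]$, and put $x'=x+2^{n+2}$. Require the following.

1. The translate of $S_n$ to $x$ occurs.
2. The two bonds of line $n$ between $x$ and $x'$ are open. All other bonds outside $G_n$ at the five hubs in $[x-2^n,x+3\cdot2^n]$ are closed.
3. The runs of lines $n+1,\dots,n+K-1$ over $[x,x+2^n]$ are short, in the sense of Sec. IV A.
4. The hubs $x'$ and $0$ are attached, and all attached hubs in $[x',0]$ are connected in $G_n[x'-2^n,2^n]$.

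By Harris, conditions 2 and 3 hold together with probability at least $c$. Their intersection, condition 1 and condition 4 depend on disjoint sets of bonds. Condition 4 has probability at least $a^2/2$. All four therefore hold with probability at least $cs_n$.

They imply $S_{n+K}$. Consider a crossing path of $[-2^{n+K},2^{n+K}]$. If it has a junction among the five hubs, it is joined to $x'$ and hence to $0$. Otherwise one segment passes over all five. A $G_n$-segment is joined to $x$ by condition 1. A line segment has an attached junction in $[x',0]$ as its right end, by condition 3. In both cases the path is joined to $0$.

The events in condition 1 are independent for different $x$, so inclusion–exclusion gives Eq. (A7).

Fix $K$ with $c2^K\ge3$, and suppose $s_n\to0$. By Eqs. (11) and (A7), $s_{n+K}\ge2s_n$ outside a set of $n$ of density zero. On that set, Eq. (A6) still gives $s_{n+K}\ge(1-p)^Ks_n$. Then $s_{Kj}\to\infty$, which is impossible. Hence $\limsup s_n>0$.

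Now $\tau_n(2)\le1-s_n$. By Eqs. (2) and (A6), for every large $M$ there are arbitrarily large $n$ with

$$\tau_n(M),\ \dots,\ \tau_{n+3}(M)\le\tfrac18.\tag{A8}$$

To propagate this bound, divide $I=[0,16M2^n]$ into quarters. Suppose that:

- $G_n$ crosses $I$, and each quarter has $X_n\le1$;
- the $G_n$-cluster of every attached hub in the middle half leaves $I$;
- none of the lines $n,\dots,n+3$ has a run crossing the middle half.

Every attached hub in the middle half is then joined to the $G_n$-crossing within $G_n[I]$, because it has a path crossing an outer quarter. A path crossing $I$ in $G_{n+4}$ has either a junction in the middle half or a $G_n$-segment crossing the second quarter. In both cases it is joined to the $G_n$-crossing, so $X_{n+4}(I)=1$. Equations (2), (9) and (A1) give

$$\tau_{n+4}(M)\le4\tau_n(M)^2+4p^{M/2}+o(1).$$

For large $M$, the bound $\frac18$ in Eq. (A8) therefore persists at all later scales. Then $4\tau_n^2\le\tau_n/2$, and Eq. (12) follows.

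### 5. Upper bound for finite clusters

Let $\lambda(a)<\mu<1$, and use the construction of Sec. IV D. Take $M$ and $n_0$ large enough that $\tau_n(M)\le\frac12$ for $n\ge n_0$.

Call an $n_j$-hub $x$ *lost at stage $j$* if it is $n_j$-attached but is not connected in $G_{n_j}[x-60L_j,x+60L_j]$ to a $j$-stretch within $50L_j$ of $x$. Let $\ell_j$ be the largest probability of this event over all such hubs. As in Eq. (15),

$$\ell_0\le\delta_m(12M')+11(1-a)^{M'},$$

so $\ell_0$ and $w_0$ can be made arbitrarily small together.

Suppose $x$ is lost at stage $j+1$ and $D_j(x)$ fails. By (∗∗), $x$ is not connected in $G_{n_{j+1}}[x-60L',x+60L']$ to any $j$-stretch within $2L'$. In particular, it is lost at stage $j$.

Follow a $G_{n_{j+1}}$-path from $x$ until it first reaches distance $r=2^{n_{j+1}-2}=2^KL/(4M)$. Split it into segments relative to $G_{n_j}$. For large $K$, put $Z_\pm=x\pm[200L,r/2]$. One of three cases occurs.

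1. A junction lies in $Z_+\cup Z_-$. It is attached, and it must be lost at stage $j$. Such a hub exists with probability at most $2^K\ell_j$.
2. A line segment leads from an $n_j$-hub $y\ne x$ with $|y-x|<200L$ to distance greater than $r/2$. Its bonds have length at most $2|y-x|<400L$, so it has at least $c_M2^K$ of them. There are at most $400M$ choices of $y$, so the probability is at most $C_Me^{-c_M2^K}$.
3. A $G_{n_j}$-segment crosses $Z_+$ or $Z_-$. A bad $j$-link in these intervals has probability at most $2^Kw_j$. If there is none, the chain of good links is made of stretches and is not joined to $x$. The interval, shortened by $L$, then has two crossing clusters. By Eq. (2), this has probability at most $C_Me^{-c_M2^K}$.

The events just estimated involve only bonds outside $G_{n_j}[x-60L,x+60L]$. They are therefore independent of $x$ being lost at stage $j$, and

$$\ell_{j+1}\le C4^Kw_j^2+\ell_j\left[2^K(\ell_j+w_j)+C_Me^{-c_M2^K}\right].\tag{A9}$$

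Choose $K$ so that the exponential term is at most $\mu^{2K}/4$, and put $\eta=2^{-K-3}\mu^{2K}$. Take $\ell_0,w_0\le\eta$ with $C4^Kw_0^2\le\eta\mu^{2K}/2$. Induction with Eq. (19) gives $\ell_j\le\eta\mu^{2Kj}$.

By (∗∗), an attached origin that is not lost at stage $j$ lies in an infinite cluster, unless some $D_i(0)$ with $i\ge j$ occurs. Therefore

$$a_{n_j}-a\le\ell_j+\sum_{i\ge j}P(D_i(0))=O(\mu^{2Kj}),$$

as required in Sec. IV F.
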